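\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notat}[theorem]{Notation}
\newcommand{\PP}{{\bf P}}
\newcommand{\CC}{{\bf C}}
\newcommand{\ZZ}{{\bf Z}}
\newcommand{\NN}{{\bf N}}
\newcommand{\OO}{{\cal O}}
\newcommand{\fine}{\hfill$\Box$\medskip}

\begin{document}
\title{Resolutions of equivariant bundles on projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A homogeneous bundle $E$ on $\PP^n=\PP(V)$, that is, a vector bundle with a compatible action of $SL(V)$, has a minimal free resolution
$$0\to F_\ell\to\cdots\to F_1\to F_0\to E\to 0,\qquad \ell\le n-1,$$
with invariant maps. For $n=2$, Ottaviani and Rubei \cite[Theorem 2]{OR} determined all the maps and all the terms that occur. The maps are those for which certain matrices of scalars are injective, and the terms are those satisfying a list of linear inequalities. They noted that their argument covers resolutions with two terms on $\PP^n$, but that for $n\ge3$ a homogeneous bundle usually needs more terms.

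In this paper we extend their theorem in two directions: to resolutions of any length, and to any connected reductive group. The first extension says that a resolution of length $\ell$ is governed by the first $\ell$ rows of the Young diagrams involved.

\begin{notat}\label{Mc}
A {\bf free sheaf} is a finite direct sum of bundles $S^\lambda V(t)$, where $\lambda=(\lambda_1,\dots,\lambda_n)$ is a partition. An invariant map of free sheaves is {\bf minimal} if its nonzero entries are forms of positive degree. Fix $\ell$ and a subspace $V'\subset V$ of dimension $\ell$. The {\bf class} of $S^\lambda V(t)$ is
$$(t-\lambda_1-\dots-\lambda_\ell\,;\ \lambda_{\ell+1},\dots,\lambda_n).$$
Let $M_c(F)$ be the bundle on $\PP(V')=\PP^{\ell-1}$ obtained from a free sheaf $F$ by keeping only the summands of class $c$ and replacing each $S^\lambda V(t)$ by $S^{\lambda_1,\dots,\lambda_\ell}V'(t)$. Minimal maps induce by restriction minimal $GL(V')$-invariant maps between these bundles (see \S2).
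\end{notat}

\begin{theorem}\label{main}
Let $1\le\ell\le n-1$.

i) The free sheaves $F_\ell,\dots,F_0$ are the terms of the minimal free resolution of a homogeneous bundle on $\PP^n$ if and only if for every class $c$ there is an exact sequence on $\PP^{\ell-1}$
\begin{equation}\label{small}
0\to M_c(F_\ell)\to\cdots\to M_c(F_1)\to M_c(F_0)
\end{equation}
with minimal $GL(V')$-invariant maps.

ii) A complex $0\to F_\ell\to\cdots\to F_0$ with minimal maps is the minimal free resolution of a homogeneous bundle on $\PP^n$ if and only if all the induced complexes (\ref{small}) are exact.
\end{theorem}

For $\ell=1$ the space $\PP^{\ell-1}$ is a point and we recover the matrices of \cite{OR}. The theorem is a special case of Theorem \ref{general}, which holds for every connected reductive group $G$, every irreducible $G$-module $V$ and every $G$-stable subvariety of $\PP(V)$, for instance for all flag varieties.

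For resolutions with two terms we can also drop the irreducibility of $V$, and the answer is again a list of inequalities. We write $V_\lambda$ for the irreducible $G$-module of highest weight $\lambda$.

\begin{theorem}\label{two}
Let $G$ be a connected reductive group, $V$ a $G$-module and $X\subset\PP(V)$ a closed $G$-stable subvariety. Let $X_\omega$ be the set of points of $X$ spanned by a highest weight vector of weight $\omega$. Let
$$A=\oplus_{\lambda,t}\,A^\lambda_t\otimes V_\lambda(t),\qquad B=\oplus_{\lambda,t}\,B^\lambda_t\otimes V_\lambda(t)$$
be finite sums, where $A^\lambda_t$, $B^\lambda_t$ are finite dimensional vector spaces. There is a minimal $G$-invariant injective map $A\to B$ on $X$ with locally free cokernel if and only if
\begin{equation}\label{hall}
\dim\big(\oplus_{t\ge s}A^{c+t\omega}_t\big)+\dim X_\omega\ \le\ \dim\big(\oplus_{t>s}B^{c+t\omega}_t\big)
\end{equation}
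for all weights $\omega,c$ and all $s\in\ZZ$ such that $X_\omega\ne\emptyset$ and $\oplus_{t\ge s}A^{c+t\omega}_t\neq0$.
\end{theorem}

On $\PP^2$ every minimal free resolution of a bundle has at most two terms. So Theorem \ref{two} classifies the resolutions of $G$-equivariant bundles on $\PP^2$ for {\it every} connected reductive group $G$ acting linearly. For $G=SL(3)$ it is the theorem of \cite{OR}. For $G$ trivial and $X=\PP^n$ it is the condition of Bohnhorst and Spindler \cite{BS} (see also \cite{Z}).

Then we make Theorem \ref{main} explicit for $\ell=2$, which covers all homogeneous bundles on $\PP^3$.

\begin{notat}\label{rule}
A {\bf segment} is an interval $[q,p]$ of integers; empty segments are always discarded. Let ${\cal S}_0,{\cal S}_1,{\cal S}_2$ be finite multisets of segments. List the elements of ${\cal S}_0$ and ${\cal S}_1$ together by decreasing $q$, and for equal $q$ by decreasing $p$; among equal segments, those of ${\cal S}_1$ come first. Start with an empty multiset, the {\bf stock}, and read the list.

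$\bullet$ A segment of ${\cal S}_0$ is added to the stock.

$\bullet$ For a segment $[q,p]$ of ${\cal S}_1$, choose $k\ge1$ segments $[q_i,p_i]$ of the stock with
\begin{equation}\label{chain}
q_1<\dots<q_k\le p\le p_k<\dots<p_1,
\end{equation}
replace them by $[q_2,p_1],\dots,[q_k,p_{k-1}],[p+1,p_k]$, and {\bf record} $[q,q_1-1]$.

The triple is {\bf admissible} if the choices can be made so that the whole list is read and the recorded multiset is ${\cal S}_2$.
\end{notat}

\begin{theorem}\label{three}
Let $n\ge3$ and $\ell=2$. Associate to $S^\lambda V(t)$ the segment $[\lambda_2,\lambda_1]$.

i) The free sheaves $F_2,F_1,F_0$ are the terms of the minimal free resolution of a homogeneous bundle on $\PP^n$ if and only if, for every class $c$, the segments of their summands of class $c$ form an admissible triple.

ii) For every nonzero submonoid $\Sigma\subset\NN$ there are $F_2,F_1,F_0$ such that $F_2^{\oplus d},F_1^{\oplus d},F_0^{\oplus d}$ are the terms of such a resolution if and only if $d\in\Sigma$.
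\end{theorem}

One would like to describe the terms by linear inequalities on every $\PP^n$. Part {\it ii}, with $\Sigma=2\NN$, shows that this is impossible for every $n\ge3$. For $\ell\ge3$ we give the reduction of Theorem \ref{main}, but no combinatorial rule.

The earlier work on longer resolutions that we know concerns particular families: the pure resolutions of Olver and of Eisenbud, Fl{\o}ystad and Weyman \cite{EFW}, the Pieri resolutions of \cite{SW}, and the bundles on $\PP^3$ of \cite{Ru}. Homogeneous bundles of low rank are classified in \cite{MH}. Equivariant matrices of linear forms of constant rank are studied in \cite{LM}, \cite{BFF}, and inequalities of the same kind as (\ref{hall}) appear for square matrices in \cite{FLS}. Erman \cite{Er} showed that ordinary Betti tables need not form a saturated semigroup. Our main tool is Kostant's theorem \cite{Ko}, used in an argument modelled on the acyclicity lemma of Peskine and Szpiro \cite{PS}.

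In \S2 we fix the notation. In \S3 we prove Theorem \ref{general}, and in \S4 Theorem \ref{two}. The two parts of Theorem \ref{three} are proved in \S5 and \S6.

\section{Notation and preliminaries}

We work over $\CC$. Varieties are reduced but may be reducible, and $\PP(V)$ is the space of lines in $V$. Let $G$ be a connected reductive group and $TU$ a Borel subgroup, with maximal torus $T$ and unipotent radical $U$. Let $V$ be a finite dimensional $G$-module and $X\subset\PP(V)$ a nonempty closed $G$-stable subvariety. Let $D_s\subset S^sV$ be the span of the $v^s$ with $[v]\in X$; it is dual to the space of forms of degree $s$ on $X$.

\begin{defin}
A {\bf free sheaf} is a finite direct sum of bundles $V_\lambda(t)=V_\lambda\otimes\OO_X(t)$; the twists are part of the data. A map of free sheaves is {\bf minimal} if its components $V_\lambda(t)\to V_\mu(t+s)$ vanish for $s\le0$ and are given by $G$-maps $V_\lambda\otimes D_s\to V_\mu$ for $s>0$.

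A {\bf minimal complex of length $\ell$} is a complex $F:0\to F_\ell\to\cdots\to F_0$ of free sheaves, possibly zero, with minimal maps. It is {\bf acyclic} if its fibre at every point is exact except at $F_0$, that is, if it resolves a vector bundle.
\end{defin}

\begin{rem}\label{horrocks}{\rm
On $X=\PP^n$ the minimal free resolutions of $G$-equivariant bundles are exactly the acyclic minimal complexes of length $\le n-1$. Indeed $\oplus_tH^0(E(t))$ has depth at least $2$, so its minimal resolution has length $\le n-1$, and it can be chosen invariant by complete reducibility. Conversely, a resolution of length $\le n-1$ stays exact on twisted global sections, since line bundles have no intermediate cohomology.}
\end{rem}

\begin{lemma}\label{borel}
A minimal complex is acyclic if and only if its fibres at the points of the sets $X_\omega$ are exact except at $F_0$.
\end{lemma}

{\it Proof.} The locus where the fibre has higher homology is closed and $G$-stable. If it is nonempty, it contains a point fixed by $TU$, by Borel's fixed point theorem. Such a point lies in some $X_\omega$.\fine

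In the rest of this section $V=V_\omega$ is irreducible, so $X$ has a unique $TU$-fixed point $o$. The {\bf support} of $\omega$ is the set of simple roots $\alpha$ with $\langle\omega,\alpha^\vee\rangle\neq0$.

\begin{notat}\label{levi}
Fix $\ell\ge1$. Let $I$ be the set of simple roots at distance at most $\ell-2$ from the support of $\omega$ in the Dynkin diagram ($I=\emptyset$ if $\ell=1$). Let $L\supset T$ be the Levi subgroup with simple roots $I$.

$\bullet$ The {\bf class} of a weight is its residue modulo $\ZZ I$. We write $c'\le c$ if $c-c'$ is the class of a sum of simple roots. This is a partial order, since the simple roots are linearly independent.

$\bullet$ $V'_\lambda\subset V_\lambda$ is the sum of the weight spaces of the same class as $\lambda$. It is the irreducible $L$-module of highest weight $\lambda$. We put $V'=V'_\omega$ and $X'=X\cap\PP(V')$.

$\bullet$ The {\bf class} of $V_\lambda(t)$ is the class of $\lambda-t\omega$, the highest weight of its fibre at $o$.
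\end{notat}

The next lemma is a form of the well-known invariance of multiplicities under passage to a Levi subgroup.

\begin{lemma}\label{restrict}
a) If there is a nonzero minimal map $V_\lambda(t)\to V_\mu(t+s)$, then the class of the target is less than or equal to that of the source.

b) If the classes are equal, restriction is a bijection from the minimal $G$-invariant maps $V_\lambda(t)\to V_\mu(t+s)$ on $X$ to the minimal $L$-invariant maps $V'_\lambda(t)\to V'_\mu(t+s)$ on $X'$. It respects compositions.
\end{lemma}

{\it Proof.} Every weight of $Y=V_\lambda\otimes D_s$ is $\nu=\lambda+s\omega$ minus a sum of simple roots. This gives {\it a}.

Let $Y'$ be the sum of the weight spaces of $Y$ of the same class as $\nu$. An irreducible summand $V_\kappa$ of $Y$ meets $Y'$ in $V'_\kappa$ if $\kappa$ has this class, and in $0$ otherwise. The $V'_\kappa$ are irreducible and pairwise non-isomorphic. So, by Schur's lemma, restriction is a bijection ${\rm Hom}_G(Y,V_\mu)\to{\rm Hom}_L(Y',V'_\mu)$.

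Let $\pi:V\to V'$ be the $T$-invariant projection. Then $Y'=V'_\lambda\otimes D'_s$, where $D'_s$ is spanned by the $\pi(v)^s$ with $[v]\in X$. If $\pi(v)\ne0$, then $[\pi(v)]$ is a limit of $[v]$ under a one-parameter subgroup of $T$ which vanishes on $I$ and is positive on the other simple roots. Hence $[\pi(v)]\in X'$, and $D'_s$ is the span of the $v^s$ with $[v]\in X'$. This proves {\it b}; the last assertion is clear.\fine

Let $F$ be a minimal complex. By {\it a}, its summands of class $\le c$ and of class $<c$ form subcomplexes $F^{\le c}$ and $F^{<c}$. Put $F^c=F^{\le c}/F^{<c}$. By {\it b}, the subbundles $V'_\lambda(t)$ of $F^c|_{X'}$ form a minimal $L$-invariant complex on $X'$, which we call $M_c(F)$.

Finally, let $P$ be the stabilizer of $o$, with Levi factor $K\supset T$ and nilradical $\mathfrak n$. Let $W^P$ be the set consisting of $1$ and of the elements of the Weyl group all of whose reduced expressions begin, on the left, with the reflection in a root of the support of $\omega$. Let $\rho$ be half the sum of the positive roots.

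\begin{theorem}\label{kostant} {\bf (Kostant \cite[Theorem 5.14]{Ko})}
$H^j(\mathfrak n,V_\lambda)$ is the direct sum of the irreducible $K$-modules of highest weights $w(\lambda+\rho)-\rho$, where $w\in W^P$ has length $j$.
\end{theorem}

\section{Resolutions of any length}

In this section $V=V_\omega$ is irreducible and we use Notation \ref{levi}.

\begin{theorem}\label{general}
i) The free sheaves $F_\ell,\dots,F_0$ are the terms of an acyclic minimal complex on $X$ if and only if, for every class $c$, the sheaves $M_c(F_\ell),\dots,M_c(F_0)$ are the terms of an acyclic minimal $L$-invariant complex on $X'$.

ii) A minimal complex $F$ of length $\ell$ on $X$ is acyclic if and only if all the complexes $M_c(F)$ are acyclic.
\end{theorem}

The proof uses two lemmas on Lie algebra cohomology. For a finite dimensional $P$-module $Y$ put
$$C^j(Y)=(\wedge^j\mathfrak n^\vee\otimes Y)^{U\cap K},$$
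with the Chevalley--Eilenberg differential. Since $K$ is reductive, $C^j$ is an exact functor and the cohomology of $C^\bullet(Y)$ is $H^\bullet(\mathfrak n,Y)^{U\cap K}$. In degree $0$ this is $Y^U$.

For a complex $0\to Y_\ell\to\cdots\to Y_0$ of $P$-modules, let ${\cal H}^m(Y_\bullet)$ be the cohomology of the total complex $\oplus_{j-i=m}C^j(Y_i)$. The torus $T$ acts on all these spaces, and a subscript $c$ will denote the sum of the weight spaces of class $c$. For a complex of equivariant bundles we apply these functors to the fibre at $o$.

\begin{lemma}\label{detect}
$Y_\bullet$ is exact except at $Y_0$ if and only if ${\cal H}^m(Y_\bullet)=0$ for all $m<0$.
\end{lemma}

{\it Proof.} There is a spectral sequence with terms $H^j(\mathfrak n,H_i(Y_\bullet))^{U\cap K}$ converging to ${\cal H}^{j-i}(Y_\bullet)$. If $H_i=0$ for all $i>0$, it has no terms of negative total degree. Otherwise let $i>0$ be the largest index with $H_i\ne0$. Then ${\cal H}^{-i}=(H_i)^U$, which is nonzero because $U$ is unipotent.\fine

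\begin{lemma}\label{vanish}
If a minimal complex $F$ of length $\ell$ has no summand of class $c$, then ${\cal H}^m_c(F)=0$ for all $m<0$.
\end{lemma}

{\it Proof.} Let $s_{\alpha_1}\cdots s_{\alpha_j}$ be a reduced expression of $w\in W^P$. We claim that $\alpha_k$ is at distance at most $k-1$ from the support of $\omega$. Otherwise take the first $k$ for which this fails. The previous roots are at distance at most $k-2$, so none of them is equal or adjacent to $\alpha_k$. Then $s_{\alpha_k}$ can be moved to the left end, against the definition of $W^P$.

So, if $j\le\ell-1$, all the $\alpha_k$ lie in $I$, and $w(\lambda+\rho)-\rho$ has the same class as $\lambda$. The fibre of $V_\lambda(t)$ at $o$ is $V_\lambda$ tensored with the character $-t\omega$. By Theorem \ref{kostant}, the complex $C^\bullet_c(F_i)$ therefore has no cohomology in degrees $j\le\ell-1$.

These cohomology groups are the terms of a spectral sequence converging to ${\cal H}^{j-i}_c(F)$. Since $j-i<0$ implies $j\le\ell-1$, the lemma follows.\fine

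{\it Proof of Theorem \ref{general}.} {\it ii)} Fix $c$. By Lemma \ref{vanish} applied to $F/F^{\le c}$, and by the long exact sequence, ${\cal H}^m_c(F)\simeq{\cal H}^m_c(F^{\le c})$ for $m<0$.

The weights of $\mathfrak n^\vee$ are negative roots, and the weights of the fibre of $F^{<c}$ have class $<c$. So $C^\bullet_c(F^{<c})=0$, and
\begin{equation}\label{block}
{\cal H}^m_c(F)\simeq{\cal H}^m_c(F^c)\qquad\mbox{for } m<0 .
\end{equation}

Let $Y$ and $Y'$ be the fibres at $o$ of $F^c$ and $M_c(F)$. The stabilizer of $o$ in $L$ is $P\cap L$; it has Levi factor $K\cap L$ and nilradical $\mathfrak n'=\mathfrak n\cap{\rm Lie}(L)$. All the weights of $\wedge^j\mathfrak n^\vee\otimes Y_i$ have class $\le c$, and the part of class $c$ is exactly $\wedge^j\mathfrak n'^\vee\otimes Y'_i$. On this part the differential is that of $\mathfrak n'$, because the differential preserves weights and commutes with restriction of cochains to $\mathfrak n'$.

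The simple root vectors of $K$ whose roots are not in $I$ kill this part, because they strictly raise the class. Hence a vector in it is $U\cap K$-invariant if and only if it is $U\cap K\cap L$-invariant. Thus $C^\bullet_c(Y_\bullet)$ is the double complex $C^\bullet(Y'_\bullet)$ formed for the group $L$. With (\ref{block}) we get
$${\cal H}^m(F)\simeq\oplus_c\,{\cal H}^m(M_c(F))\qquad\mbox{for } m<0,$$
where the right side is computed for $L$. Now apply Lemmas \ref{borel} and \ref{detect} to $(G,X)$ and to $(L,X')$. In both cases $o$ is the only point fixed by the Borel subgroup.

{\it i)} Necessity follows from {\it ii}. Conversely, suppose an acyclic minimal complex on $X'$ is given for every $c$. By Lemma \ref{restrict} {\it b} its maps lift uniquely to minimal maps between the summands of class $c$ of the $F_i$. Consecutive lifts compose to zero, because restriction is injective and respects compositions. The direct sum over $c$ of these complexes is acyclic by {\it ii}.\fine

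{\it Proof of Theorem \ref{main}.} For $G=SL(V)$ and $\omega=(1,0,\dots,0)$, the set $I$ consists of the first $\ell-1$ simple roots. So $V'$ is spanned by the first $\ell$ basis vectors, and the classes of Notations \ref{Mc} and \ref{levi} agree. The group $L$ maps onto $GL(V')$, and $V'_\lambda$ is $S^{\lambda_1,\dots,\lambda_\ell}V'$ tensored with a character which depends only on $\lambda_{\ell+1},\dots,\lambda_n$. So, within a class, $L$-invariant maps are the same as $GL(V')$-invariant maps.

The cokernel of an invariant map on $\PP(V')$ is locally free, so exactness of (\ref{small}) is acyclicity. We conclude by Theorem \ref{general} and Remark \ref{horrocks}.\fine

\begin{rem}{\rm
a) If $F$ resolves $E$, then each $F^c$ is acyclic, since $M_c(F^c)=M_c(F)$. So $E$ has a filtration by invariant subbundles whose quotients are resolved by the $F^c$.

b) For $\ell\ge2$ one cannot use $\ell-1$ rows in Theorem \ref{main} {\it ii}. The Koszul complex
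$$0\to\OO\to V(1)\to\cdots\to\wedge^{\ell-1}V(\ell-1)\to0,$$
viewed as a complex of length $\ell$ with $F_0=0$, is not acyclic on $\PP^n$. With $\ell-1$ rows it would reduce to the Koszul complex on $\PP^{\ell-2}$, which is exact.

c) Let $G=Sp(2r)$ or $SO(2r+1)$, let $V$ be the standard module and let $\ell\le r$. Then $V'$ is an isotropic subspace of dimension $\ell$, and Theorem \ref{general} leads to the same sequences (\ref{small}) on $\PP^{\ell-1}$ as for $SL(V)$.}
\end{rem}

\section{Resolutions with two terms}

Now $V$ is any $G$-module, and $A$, $B$ are as in Theorem \ref{two}. Let $\varphi:A\to B$ be minimal and let $v$ be a highest weight vector of weight $\omega$ with $[v]\in X$. The value of $\varphi$ at $v$ commutes with $U$. Its components of degree $s$ send highest weight vectors of weight $\lambda$ to highest weight vectors of weight $\lambda+s\omega$, or to zero. So, for every weight $c$, we obtain on $X_\omega$ a matrix of forms of positive degree
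$$M_{\omega,c}(\varphi):\ \oplus_t\,A_t^{c+t\omega}\otimes\OO(t)\longrightarrow\oplus_t\,B_t^{c+t\omega}\otimes\OO(t).$$

\begin{prop}\label{maps}
a) The map $\varphi$ is injective on every fibre if and only if all the $M_{\omega,c}(\varphi)$ are.

b) For fixed $\omega$ and $c$, every matrix of forms of positive degree between the two bundles above is $M_{\omega,c}(\varphi)$ for some minimal $\varphi$.
\end{prop}

{\it Proof.} {\it a)} By Lemma \ref{borel} it is enough to consider the points of the sets $X_\omega$. At such a point the kernel of $\varphi$ is a $U$-module, so it vanishes if and only if its $U$-invariants do. These invariants are the direct sum over $c$ of the kernels of the $M_{\omega,c}(\varphi)$.

{\it b)} Let $v_\lambda\in V_\lambda$ be a highest weight vector. The vectors $v_\lambda\otimes v^s$, for $[v]\in X_\omega$, span a space of highest weight vectors of weight $\lambda+s\omega$ in $V_\lambda\otimes D_s$. This space is dual to the space of forms of degree $s$ on $X_\omega$. By complete reducibility every linear form on it is induced by a $G$-map $V_\lambda\otimes D_s\to V_{\lambda+s\omega}$. So each entry of the matrix can be prescribed.\fine

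For $Z=\PP^n$ the next lemma is in \cite{BS}, \cite{Z}; we give the proof for any $Z$.

\begin{lemma}\label{band}
Let $Z$ be a nonempty projective variety of dimension $e$, and let $t_1\ge\dots\ge t_a$ and $u_1\ge\dots\ge u_b$ be integers. There is a map $\oplus_i\OO_Z(t_i)\to\oplus_j\OO_Z(u_j)$, given by forms of positive degree and injective on every fibre, if and only if for every $i$ at least $i+e$ of the $u_j$ are greater than $t_i$.
\end{lemma}

{\it Proof.} Suppose the map exists and $b'$ of the $u_j$ exceed $t_i$. The first $i$ columns vanish outside the first $b'$ rows, so $b'\ge i$. The maximal minors of this $b'\times i$ matrix have positive degree and no common zero on $Z$. In the homogeneous coordinate ring of an $e$-dimensional component of $Z$ they therefore generate an ideal of height $e+1$. By the bound for the height of a determinantal ideal \cite[Theorem 13.10]{Ma}, $e+1\le b'-i+1$.

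Conversely, choose linear forms $x_0,\dots,x_e$ without common zeros on $Z$. Put $x_k^{u_{i+k}-t_i}$ in row $i+k$ and column $i$, for $0\le k\le e$, and zero elsewhere. The exponents are positive by hypothesis. At a given point let $k$ be the first index with $x_k\ne0$. Then the rows $k+1,\dots,k+a$ form a triangular matrix with nonzero diagonal.\fine

{\it Proof of Theorem \ref{two}.} The minimal maps $A\to B$ form a vector space. Since $X_\omega$ is projective, those for which $M_{\omega,c}(\varphi)$ is injective on every fibre form a Zariski open subset. By Proposition \ref{maps} {\it b} and Lemma \ref{band}, this subset is nonempty if and only if (\ref{hall}) holds for the given $\omega,c$ and all the relevant $s$. Only finitely many pairs $(\omega,c)$ impose a condition, and finitely many nonempty open subsets of a vector space meet. We conclude by Proposition \ref{maps} {\it a}.\fine

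For instance, on $\PP^2$ there is one set $X_\omega$, a point, for $SL(3)$ and for $SO(3)$. There are three such points for a maximal torus, and for the trivial group $X_\omega=\PP^2$.

\section{Resolutions with three terms}

Let $\ell=2$ and let $V=V_\omega$, where $\omega$ is the fundamental weight of a simple root $\alpha$. Besides $\PP^n$, this includes the Grassmannians and the smooth quadrics of dimension at least $3$. Then $I=\{\alpha\}$ and $X'=\PP^1$.

Fix a class $c$ and a weight $c_0$ in it, and give degree $m$ to the weight $c_0-m\alpha$. A root vector $x$ of $\alpha$ has degree $-1$. Taking the fibre at $o$ identifies $L$-invariant maps between the bundles $V'_\lambda(t)$ of class $c$ with homomorphisms of graded $\CC[x]$-modules.

Denote by $\langle q,p\rangle$ the cyclic module generated in degree $p$ and having dimension $1$ in the degrees $q,\dots,p$ and $0$ elsewhere. The fibre of $V'_\lambda(t)$ is $\langle q,p\rangle$, where
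$$\lambda-t\omega=c_0-q\alpha,\qquad p-q=\langle\lambda,\alpha^\vee\rangle,\qquad\mbox{hence}\quad t=p+q-\langle c_0,\alpha^\vee\rangle .$$
For $SL(V)$ we can choose $c_0$ so that $[q,p]=[\lambda_2,\lambda_1]$.

A nonzero map $\langle q,p\rangle\to\langle q',p'\rangle$ exists if and only if $q\le q'\le p\le p'$. So it raises the twist unless the segments are equal. Thus a map is minimal if and only if it has no nonzero component between equal segments. Equivalently, it is not split injective on any nonzero direct summand.

By Theorem \ref{general}, the following proposition proves Theorem \ref{three} {\it i}, and the same statement for every $G$-stable $X\subset\PP(V_\omega)$.

\begin{prop}\label{segments}
Let $Y_i=\oplus_{[q,p]\in{\cal S}_i}\langle q,p\rangle$. There is an exact sequence $0\to Y_2\to Y_1\to Y_0$ with minimal maps if and only if $({\cal S}_2,{\cal S}_1,{\cal S}_0)$ is admissible.
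\end{prop}

We first describe quotients by one element. The normal form in {\it a} is a graded version of the classical one for elements of finite abelian $p$-groups (compare \cite{Ka}).

\begin{lemma}\label{cyclic}
Let $Q$ be a finite direct sum of modules $\langle q',p'\rangle$.

a) For every nonzero $v\in Q$ of degree $p$ there is a decomposition of $Q$ in which $v=\sum_{i=1}^kx^{p_i-p}g_i$, where the $g_i$ generate summands $\langle q_i,p_i\rangle$ satisfying (\ref{chain}).

b) For such a $v$ we have $\CC[x]v\simeq\langle q_1,p\rangle$, and $Q/\CC[x]v$ is obtained from $Q$ by replacing these summands by $\langle q_2,p_1\rangle,\dots,\langle q_k,p_{k-1}\rangle,\langle p+1,p_k\rangle$.
\end{lemma}

{\it Proof.} {\it a)} Choose a decomposition in which $v$ has as few nonzero components as possible, and rescale the generators. Suppose $q_i\le q_j$ and $p_i\le p_j$ for some $i\ne j$. Replacing $g_i$ by $g_i+x^{p_j-p_i}g_j$ then gives a decomposition in which $v$ has fewer components. So the segments are strictly nested.

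{\it b)} The first assertion is clear. For the second we may discard the other summands. Put $q_{k+1}=p+1$ and $h_i=\sum_{j\le i}x^{p_j-p_i}g_j$. The $h_i$ generate $Q$, and
$$x^{p_i-q_{i+1}+1}h_i=x^{p-q_{i+1}+1}v,$$
since for $j>i$ the summand $\langle q_j,p_j\rangle$ vanishes in degree $q_{i+1}-1$. So $\oplus_i\langle q_{i+1},p_i\rangle$ maps onto $Q/\CC[x]v$. Both have dimension $\dim Q-(p-q_1+1)$.\fine

{\it Proof of Proposition \ref{segments}.} Order the summands of $Y_0$ and $Y_1$ as in Notation \ref{rule}. To give a minimal map $\varphi:Y_1\to Y_0$ is to give, for each summand $\langle q,p\rangle$ of $Y_1$, an arbitrary element of degree $p$ in the sum of the earlier summands of $Y_0$.

As the list is read, let $Q$ and $R$ be the cokernel and the kernel of the part of $\varphi$ read so far. A summand of $Y_0$ is added to $Q$ and does not change $R$. A summand $\langle q,p\rangle$ of $Y_1$ divides $Q$ by the submodule generated by an element $v$ of degree $p$, and every such element can occur.

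\underline{The inclusion $\ker\varphi\to Y_1$ is minimal if and only if all the $v$ are nonzero.}

Suppose $v=0$ for a summand $\langle q,p\rangle$. Its generator, corrected by an element of the earlier summands of $Y_1$, lies in $\ker\varphi$. It generates a submodule which projects isomorphically onto $\langle q,p\rangle$, so the inclusion is not minimal.

Conversely, suppose the generator $g$ of a summand $\langle q,p\rangle$ of $\ker\varphi$ has a nonzero component in a summand $\langle q,p\rangle$ of $Y_1$. All the components of $g$ lie in summands $\langle q',p'\rangle$ with $q'\ge q$ and $p'\ge p$. So its last nonzero component generates a copy of $\langle q,p\rangle$, and $\varphi(g)=0$ says that $v=0$ for this copy.

\underline{If all the $v$ are nonzero, $\ker\varphi$ is the sum of the recorded segments.}

By Lemma \ref{cyclic}, the segments of $Q$ change as the stock does in Notation \ref{rule}, and every choice (\ref{chain}) comes from some $v$. The kernel of the map $\langle q,p\rangle\to Q$ defined by $v$ is $\langle q,q_1-1\rangle$. So the new kernel is an extension of $\langle q,q_1-1\rangle$ by the old kernel $R$. All these modules vanish in degrees below $q$. Hence any homogeneous lift of the generator of $\langle q,q_1-1\rangle$ splits the extension.

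The two assertions, with the uniqueness of the decomposition into segments, prove the proposition.\fine

\section{The failure of linear inequalities}

We prove Theorem \ref{three} {\it ii} by expressing systems of inequalities in integer unknowns through the rule of Notation \ref{rule}.

Think of a segment $[u,p]$ of the stock as a {\bf token} in {\bf position} $u$ with {\bf value} $p$. A {\bf program} is a multiset ${\cal S}_0$ of tokens in positive positions, together with a finite sequence of instructions. The $i$-th instruction is ``move $e_i$ tokens from position $u_i$ to position $w_i$'', where $1\le u_i<w_i$.

For each $i$, put $e_i$ copies of $[-i,w_i-1]$ in ${\cal S}_1$ and $e_i$ copies of $[-i,u_i-1]$ in ${\cal S}_2$. The list then begins with ${\cal S}_0$ and continues with the instructions in order. The recorded multiset is ${\cal S}_2$ exactly when $q_1=u_i$ in every step of the $i$-th instruction. Such a step has the following description:

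\begin{quote}
A token travels from $u_i$ to $w_i$. In each intermediate position it may exchange its value with that of one token of smaller value. It must arrive with value at least $w_i-1$, and it disappears if equality holds.
\end{quote}

So the triple is admissible if and only if the program can be carried out. After a translation all the ends are nonnegative, and $[q,p]$ is the segment of $S^{p,q}V(p+q)$, of class $0$.

\begin{lemma}\label{packing}
Let $J_1,\dots,J_k\subset\{1,\dots,m\}$ and $d,h_0,\dots,h_m\in\NN$. There is a program which can be carried out if and only if there are integers $0\le z_j\le d$ with
\begin{equation}\label{system}
\sum_{j\,:\,t\in J_j}z_j\le h_t\quad(1\le t\le m),\qquad\sum_j(d-z_j)\le h_0 .
\end{equation}
Its positions and values depend only on $m$ and the sets $J_j$, and each number of tokens in it is one of $d,h_0,\dots,h_m$.
\end{lemma}

{\it Proof.} Put $y_j=j(2m+5)$ and $b=(k+1)(2m+5)$. A token of value $b+r$ is said to have {\it level} $r$. We start with the following piles of tokens, where $1\le j\le k$ and $1\le t\le m$.
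\begin{center}
\begin{tabular}{l|c|c|c}
pile & position & number & level\\ \hline
$H_0$ & $m+1$ & $h_0$ & $m+2$\\
$H_t$ & $m+1-t$ & $h_t$ & $t$\\
$Y_j$ & $y_j$ & $d$ & $0$\\
$R_{j,t}$, for $t\notin J_j$ & $y_j-t$ & $d$ & $t$\\
$R_{j,m+1}$ & $y_j-m-1$ & $d$ & $m+2$\\
$R_{j,m+2}$ & $y_j-m-2$ & $d$ & $m+1$
\end{tabular}
\end{center}
To {\it test a pile at level $r$} is to move it to position $b+r+1$. All its tokens must then arrive with level at least $r$, and they are not moved again. The program has stages $0,\dots,m+2$ and a final phase.

$\bullet$ Stage $0$: test $H_0$ at level $m+1$.

$\bullet$ Stage $t\ge1$: if $t\le m$, test $H_t$ at level $t-1$. Then move each existing pile $R_{j,t}$ to position $y_j+m+3-t$. In this move it passes only $Y_j$.

$\bullet$ Final phase: proceeding from right to left, test each $R_{j,t}$ with $t\le m+1$ at level $t-1$, and each $Y_j$ at level $m+2$.

A travelling token can only lose level, and in the final phase no pile is passed before its own test. So this phase can be carried out if and only if the tokens already have the required levels when it begins.

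Suppose the program is carried out. No token passes $H_t$ before its test. So a token of $H_t$, for $t\ge1$, raises at most one token, from level $t-1$ to level $t$. Likewise a token of $H_0$ raises at most one token, from level $m+1$ to level $m+2$. It follows that $R_{j,t}$, for $t\le m+1$, is unchanged until it moves, and that before its move $R_{j,m+2}$ is affected only by $H_0$.

Let $t\le m+1$. A token of $R_{j,t}$ which took a level below $t-1$ could not be raised by the later piles $H_{t'}$, $t'>t$, and would fail its test. So it can exchange only with a token of $Y_j$ of level at least $t-1$. By induction on $t$, in stage $t\le m$ a token of $Y_j$ can rise only from level $t-1$ to level $t$. In stage $m+1$ it can rise only from level $m$ to level $m+2$.

Let $z_j$ be the number of tokens of $Y_j$ of level $m+2$ after stage $m+1$. Each of them has been raised in every stage $t=1,\dots,m$, and by a token of $H_t$ when $t\in J_j$. This gives the first inequalities in (\ref{system}). The other $d-z_j$ tokens of $Y_j$ must receive level $m+2$ from distinct tokens of $R_{j,m+2}$, and each of these must have been raised by a token of $H_0$. This gives the last inequality.

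Conversely, let $(z_j)$ satisfy (\ref{system}). In stage $0$ raise $d-z_j$ tokens of $R_{j,m+2}$. In stages $1,\dots,m+1$ raise $z_j$ chosen tokens of $Y_j$, using $H_t$ if $t\in J_j$ and $R_{j,t}$ otherwise. In stage $m+2$ raise the remaining tokens of $Y_j$. With no other exchanges, all the tests succeed.\fine

{\it Proof of Theorem \ref{three} ii.} Every submonoid of $\NN$ is finitely generated. Let $a_1,\dots,a_r>0$ generate $\Sigma$ and put $a=\sum_ia_i$. We use the familiar device of copying a variable around an even cycle (see \cite[\S3.1.2]{GJ}). Take $2a$ unknowns $z_{i,e},z'_{i,e}\in\{0,\dots,d\}$, where $1\le i\le r$ and $e\in\ZZ/a_i\ZZ$, and impose
$$z_{i,e}+z'_{i,e}\le d,\qquad z'_{i,e}+z_{i,e+1}\le d,\qquad\sum_{i,e}z_{i,e}\le d,\qquad\sum_{i,e}z'_{i,e}\le(a-1)d,$$
$$\sum_{i,e}\big((d-z_{i,e})+(d-z'_{i,e})\big)\le ad .$$
This system has the form (\ref{system}), and every $h_t$ is a fixed multiple of $d$. So Lemma \ref{packing} gives free sheaves $F_2^{\oplus d},F_1^{\oplus d},F_0^{\oplus d}$ with $F_2,F_1,F_0$ independent of $d$. By part {\it i} they are the terms of a minimal free resolution if and only if the system has a solution.

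The last inequality says that the sum of all the unknowns is at least $ad$. The first family of inequalities bounds this sum above by $ad$. So does the second family, and so do the third and fourth inequalities together. Hence all of them are equalities. Therefore $z_{i,e}=z_i$ does not depend on $e$, and $\sum_ia_iz_i=d$.

Conversely, if $d=\sum_ia_iz_i$ with $z_i\in\NN$, then $z_{i,e}=z_i$ and $z'_{i,e}=d-z_i$ is a solution. So the system is solvable if and only if $d\in\Sigma$.\fine

\end{document}
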